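\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\lcm}{lcm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Interval bases of syzygies and sharp bounds for Stanley depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least Stanley depth of a squarefree monomial ideal in $n$
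variables is exactly $\lfloor\sqrt{4n+5}\rfloor-2$. For squarefree $p$th syzygy
modules we determine the least Stanley depth up to an additive error $p$, and
exactly if a module may be replaced by a direct sum of copies of itself. For
fixed $p$ it is asymptotic to $2\sqrt{(p+1)n}$. The earlier bounds, due to
Fl{\o}ystad and Herzog, are asymptotic to $\sqrt{2n}$. Their bound $p+1$ for
arbitrary multigraded syzygies is shown to be attained for all $p<n$.

We also prove the conjectured formulas for the Stanley depth of the squarefree
Veronese ideals and of the powers of the maximal ideal.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S=K[x_1,\ldots,x_n]$, where $K$ is any field, and let
$\mm=(x_1,\ldots,x_n)$. All $S$-modules will be finitely generated and
$\ZZ^n$-graded. We ask how small the Stanley depth of a squarefree monomial
ideal, or of a syzygy module, can be.

A {\em Stanley decomposition} writes a module $M$, as a graded vector space, as
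a finite direct sum of free modules $u_iK[X_i]$, with $u_i\in M$ homogeneous and
$X_i$ a set of variables. The {\em Stanley depth} $\sdepth M$ is the largest
value of $\min_i|X_i|$ over all such decompositions, and $\sdepth 0=\infty$.
Stanley's conjecture that it is at least the depth was disproved in \cite{DGKM}.

Let $M$ be a submodule of a free module $F_0$, with a graded free resolution
$\cdots\to F_2\to F_1\to M\to0$. As in \cite{FH}, the {\em $p$th syzygy module}
is $Z_p=\Ker(F_p\to F_{p-1})$, and $Z_0=M$. We always assume $0\le p<n$.
Fl{\o}ystad and Herzog proved that $\sdepth Z_p\geq p+1$
\cite[Theorem 2.2]{FH}. They also proved that a squarefree monomial ideal has
Stanley depth at least $2s+1$ when $(2s+1)(s+1)\le n+1$, and deduced a bound of
about $\sqrt{2(n-p)}+p$ for squarefree syzygy modules
\cite[Theorems 3.4 and 2.6]{FH}. There are later bounds in terms of other
invariants of an ideal, see for instance \cite{KS}, and much more is known for
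the syzygies of $K$, see \cite{BKU,KSi}. But we know of no improvement in terms
of $n$ and $p$ alone.

Our results are expressed by the numbers
\[
\sigma_q(n)=\fl{\sqrt{4q(n+1)+1}}-q-1 .
\]
The first main result, Theorem \ref{ideals}, is that every squarefree monomial
ideal $I$ satisfies
\[
\sdepth I\ \geq\ \sigma_1(n)=\fl{\sqrt{4n+5}}-2,
\]
and that equality occurs for every $n$.

The second concerns syzygies. Let $s(n,p)$ be the least Stanley depth of a
squarefree $p$th syzygy module. Theorems \ref{lower} and \ref{upper} give
\begin{equation}\label{two}
\sigma_{p+1}(n)-p\ \le\ s(n,p)\ \le\ \sigma_{p+1}(n).
\end{equation}
So $s(n,p)\sim2\sqrt{(p+1)n}$ whenever $p=o(n)$: passing to the $p$th syzygy
gains a factor $\sqrt{p+1}$, and not just a summand $p$. For $n=100$, the bound
for ideals rises from $13$ to the optimal value $18$. The bound for $Z_3$ rises
from $16$ to $32$, and cannot exceed $35$. We have not been able to close the gap
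in (\ref{two}) in general. However, Theorem \ref{stable} shows that every
squarefree $Z_p$ has $\sdepth Z_p^{\oplus N}\geq\sigma_{p+1}(n)$ for some $N$,
and this is optimal for all $n$ and $p$.

Without squarefreeness there is no such gain. It is suggested in
\cite[Remark 2.3]{FH} that the bound $p+1$ is far from the truth in general.
Theorem \ref{upper} shows that it is attained for all $n$ and $p$, over every
field.

\medskip
The bound $\sigma_1(n)$ is attained by one of the squarefree Veronese ideals
$I_{n,d}$, generated by all squarefree monomials of degree $d$. Our third main
result, Theorem \ref{veronese}, is
\[
\sdepth I_{n,d}=d+\fl{\frac{n-d}{d+1}},\qquad
\sdepth\mm^d=\left\lceil\frac n{d+1}\right\rceil .
\]
The first formula was conjectured by Cimpoea\c s \cite{Ci2} and by Keller, Shen,
Streib and Young \cite{KSSY}, and the second by Cimpoea\c s \cite{Ci1}. These
papers contain the upper bounds. The case $d=1$ is the theorem of Bir\'o et
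al.\ \cite{Biro}. The first formula was proved for $n<5d+4$ in \cite{KSSY}, and
for $n\le(d+1)\lfloor(1+\sqrt{5+4d})/2\rfloor+2d$ by Ge, Lin and Shen
\cite{GLS}.

\medskip
The paper has three sections. In Section 1 we construct a system of intervals
which partitions every order filter of the Boolean lattice, and we carry it over
to squarefree modules. Section 2 contains the bounds for syzygies and the
examples which limit them. In Section 3 we treat ideals.

\section{Interval partitions and interval bases}

We first give a rule for removing one element from each nonempty subset of
$[n]=\{1,\ldots,n\}$. Repeated removal will lead to any given set $A$ from all
members of a large interval $[A,B]=\{C:A\subseteq C\subseteq B\}$. We call $A$
the {\em bottom} and $B$ the {\em top} of this interval. We then show that on a
$p$th syzygy module $p+1$ such rules can be used at the same time.

\begin{Theorem}\label{choice}
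One can choose an element $r(C)\in C$ for each nonempty $C\subseteq[n]$, and a
set $f(A)$ with $A\subseteq f(A)\subseteq[n]$ for each $A\subseteq[n]$, such
that
\begin{enumerate}
\item[(i)] $|f(A)|\geq a+\lfloor(n-a)/(a+1)\rfloor$, where $a=|A|$;
\item[(ii)] $r(C)\notin A$ whenever $A\subsetneq C\subseteq f(A)$.
\end{enumerate}
\end{Theorem}

For a single value of $a$, disjoint intervals of the size in (i) were
constructed in \cite{KSSY,GLS}. Dong and Mao \cite{DM} obtain them from the
cycle lemma, by means of the records of a sequence of partial sums, and step 2
below is a variant of this. What is new is that all cardinalities are made
compatible with no loss in size.

\begin{proof}
1. For $1\le i\le c\le n+1$ put $\delta^c_i=\lceil(n+2-i)/c\rceil$. These numbers
weakly decrease in $i$ and in $c$, and
\[
\delta^c_1+\cdots+\delta^c_c=n+1,\qquad \delta^c_i\geq\fl{(n+1)/c}\geq1 .
\]
For $C=\{z_1<\cdots<z_c\}$ define the {\em height} of $z_i$ in $C$ by
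\[
h_C(z_i)=z_i-(\delta^c_1+\cdots+\delta^c_{i-1}).
\]
Let $r(C)$ be the largest of the elements of maximal height.

\noindent 2. Let $A=\{a_1<\cdots<a_{c-1}\}$. Put $a_c=n+1$,
$\delta_i=\delta^c_i$ and $D_j=\delta_1+\cdots+\delta_j$. For $y\in[n+1]$ let
$i(y)$ be the number of elements of $A$ less than $y$, and set
\[
\varphi(y)=y-D_{i(y)},\qquad \mu=\max_{1\le j\le c}(a_j-D_j).
\]
Taking $j=c$ shows that $\mu\geq0$. Let $G$ consist of all $y\in[n]\setminus A$
such that $\varphi(y)>\mu$ and $\varphi(y)\geq\varphi(z)$ for all $z\le y$. We
define $f(A)=A\cup G$.

Put $s=\lfloor(n+1)/c\rfloor-1$, so that (i) asks for $|G|\geq s$. If the maximum
$\mu$ is attained at $j$, then $\varphi(a_j)=\mu+\delta_j\geq\mu+s+1$. Also
$\varphi(1)=1$, and $\varphi(y+1)-\varphi(y)$ equals $1$ for $y\notin A$ and is
at most $0$ for $y\in A$. Given $v\in\{\mu+1,\ldots,\mu+s\}$, let $y+1$ be the
first point where $\varphi$ exceeds $v$. Then $\varphi(y)=v$ and $y\in G$. This
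proves (i).

\noindent 3. Let $C=A\cup Y$ with $Y\subseteq G$ and $|Y|=t\geq1$. Write
$\delta'_i=\delta_i^{c+t-1}$. Then
\begin{equation}\label{mono}
\delta'_{i+l}\le\delta_i\qquad\text{for }1\le i\le c,\ 0\le l\le t-1 .
\end{equation}
Fix $a_j\in A$. We show that $a_j\neq r(C)$.

Suppose first that some element of $Y$ exceeds $a_j$, and let $y$ be the least
one. Put $i=i(y)$, and let $l$ be the number of elements of $Y$ less than $a_j$.
Then $a_j$ and $y$ have positions $j+l$ and $i+l+1$ in $C$. By (\ref{mono}),
\begin{align*}
h_C(y)-h_C(a_j)&=y-a_j-(\delta'_{j+l}+\cdots+\delta'_{i+l})\\
&\geq y-a_j-(\delta_j+\cdots+\delta_i)=\varphi(y)-\varphi(a_j)\geq0 .
\end{align*}
As $y>a_j$, we get $a_j\neq r(C)$.

Otherwise $a_j$ has position $j+t$ in $C$, and (\ref{mono}) gives
\begin{align*}
h_C(a_j)&=a_j-(n+1)+\delta'_{j+t}+\cdots+\delta'_{c+t-1}\\
&\le a_j-(n+1)+\delta_{j+1}+\cdots+\delta_c=a_j-D_j\le\mu .
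\end{align*}
For $y=\min Y$ it gives $h_C(y)\geq\varphi(y)>\mu$. So again $a_j\neq r(C)$.
\end{proof}

Put $\rho(C)=C\setminus\{r(C)\}$. The {\em chain} of a set $D$ is
$D\supset\rho(D)\supset\rho^2(D)\supset\cdots\supset\emptyset$. Let $T(C)$ be
the family of all sets whose chain contains $C$. By (ii) we have
$[A,f(A)]\subseteq T(A)$. The greedy selection used in \cite{GLS,FH} now gives
the following.

\begin{Corollary}\label{partition}
Let $P$ be an order filter of subsets of $[n]$, or one of the families $T(C)$.
Then $P$ is a disjoint union of intervals of the form $[A,f(A)]$.
\end{Corollary}

\begin{proof}
In both cases $A\in P$ implies $[A,f(A)]\subseteq T(A)\subseteq P$. Go through
$P$ in order of increasing cardinality, and select $[A,f(A)]$ whenever $A$ is not
yet covered. Suppose that $[A,f(A)]$ is selected before $[B,f(B)]$ and that both
contain $D$. Then $A$ and $B$ lie on the chain of $D$, so
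$A\subseteq B\subseteq D\subseteq f(A)$. Thus $B$ was already covered, a
contradiction.
\end{proof}

By the next lemma, with $q=1$, all these intervals have tops of size at least
$\sigma_1(n)$.

\begin{Lemma}\label{arith}
For all integers $q\geq1$ and $n,a\geq0$ one has
\[
a+\fl{\frac{q(n-a)}{a+1}}\geq\sigma_q(n).
\]
If $q\le n$, then equality holds for some $a$ with $q\le a\le n$.
\end{Lemma}

\begin{proof}
Put $N=q(n+1)$, $t=\lfloor\sqrt{4N+1}\rfloor$ and $c=a+1$. The inequality reads
$c+\lfloor N/c\rfloor\geq t$. Since squares are $0$ or $1$ modulo $4$, the number
$t$ is the largest integer with $\lfloor t^2/4\rfloor\le N$. Hence
$c(t-c)\le N$, as required. For $c=\lfloor(t+1)/2\rfloor$ we have
$c(t+1-c)=\lfloor(t+1)^2/4\rfloor>N$, so equality holds. If $q\le n$, then
$2q+1\le t\le2n+1$, and this $c$ lies between $q+1$ and $n+1$.
\end{proof}

We turn to modules. Following Yanagawa \cite{Ya}, a module $M$ is
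{\em squarefree} if it is $\NN^n$-graded and $x_i$ maps $M_\ba$ bijectively onto
$M_{\ba+\deg x_i}$ whenever $a_i>0$. For $A\subseteq[n]$ we write
$x^A=\prod_{i\in A}x_i$ and $M_A=M_{\deg x^A}$.

\begin{Definition}
An {\em interval basis} of a squarefree module $M$ is a finite family of triples
$(u,A,B)$, with $A\subseteq B\subseteq[n]$ and $u\in M_A$, with the following
property. For each $D\subseteq[n]$, the elements $x^{D\setminus A}u$ from the
triples with $D\in[A,B]$ form a $K$-basis of $M_D$.
\end{Definition}

If $\ba\in\NN^n$ has support $D$, then multiplication by $x^\ba/x^D$ is a
bijection $M_D\to M_\ba$. So an interval basis gives a Stanley decomposition
$M=\bigoplus uK[x_i:i\in B]$, and $\sdepth M\geq\min|B|$. For a squarefree
monomial ideal this is the passage from interval partitions to Stanley
decompositions of \cite{HVZ}.

We say that $M$ has {\em property} $(T_q)$ if, for any $j\le q$ distinct variables
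$x_{i_1},\ldots,x_{i_j}$, the last is a nonzerodivisor on
$M/(x_{i_1},\ldots,x_{i_{j-1}})M$. Every module has $(T_0)$.

\begin{Lemma}\label{torsion}
A $p$th syzygy module $Z_p$ has property $(T_{p+1})$.
\end{Lemma}

\begin{proof}
If $J$ is generated by at most $p+1$ variables, then
\[
\Tor_1(Z_p,S/J)\cong\Tor_{p+2}(F_0/M,S/J)=0.
\]
So the first Koszul homology of these variables on the graded module $Z_p$
vanishes, and they form a regular sequence on it.
\end{proof}

Let $M$ be squarefree and $V\subseteq[n]$. For $C\subseteq V$ let $M(C)$ be the
sum of the $M_\ba$ with $a_i=1$ for $i\in C$ and $a_i=0$ for $i\in V\setminus C$.
This is a squarefree module over $S'=K[x_i:i\notin V]$. Suppose that $M$ has
$(T_q)$ with $q\geq1$. Then so does $M(\emptyset)$. For $i\in C$ the map
\begin{equation}\label{slice}
x_i\colon M(C\setminus\{i\})\longrightarrow M(C)
\end{equation}
is injective. Its cokernel is squarefree, and it has $(T_{q-1})$ because it is a
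direct summand of $M/x_iM$ over $S'$.

\begin{Proposition}\label{additive}
Let $M$ be a squarefree module with property $(T_q)$, and let
$n=n_1+\cdots+n_q$ with $n_i\geq0$. Then $M$ has an interval basis in which all
tops have size at least $\sigma_1(n_1)+\cdots+\sigma_1(n_q)$.
\end{Proposition}

\begin{proof}
We use induction on $q$. If $q=0$, then $n=0$ and $M$ is a vector space. Let
$q\geq1$, and apply Theorem \ref{choice} to $V=[n_1]$. Put
$Q(\emptyset)=M(\emptyset)$. For nonempty $C\subseteq V$ let $Q(C)$ be the
cokernel of (\ref{slice}) with $i=r(C)$. By induction each $Q(C)$ has an interval
basis of triples $(\bar u,A',B')$ with
$|B'|\geq\sigma_1(n_2)+\cdots+\sigma_1(n_q)$. Lift each $\bar u$ to
$u\in M_{C\cup A'}$.

Let $D\subseteq V$ and $D'\subseteq[n]\setminus V$. As $C$ runs through the chain
of $D$, the submodules $x^{D\setminus C}M(C)$ form a filtration of $M(D)$ with
factors $Q(C)$. Therefore $M_{D\cup D'}$ has as a basis the elements
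\[
x^{D\setminus C}x^{D'\setminus A'}u\qquad\text{with }D\in T(C),\ D'\in[A',B'] .
\]
By Corollary \ref{partition}, partition each $T(C)$ into intervals $[A,B]$ of
subsets of $V$ with $|B|\geq\sigma_1(n_1)$. The triples
$(x^{A\setminus C}u,\,A\cup A',\,B\cup B')$ then form the required interval
basis.
\end{proof}

The last two lemmas of this section are needed only for Theorem \ref{stable}.
The first is in the spirit of \cite[Theorem 1.1]{FH}. Let $\omega$ be a linear
order on $[n]$, and fix $q\geq0$. Let $R_\omega(C)$ be the set of the
$\min(q,|C|)$ largest elements of $C$, and put
\[
g_\omega(C)=C\cup\{i\in[n]:\text{fewer than $q$ elements of $C$ exceed $i$}\}.
\]

\begin{Lemma}\label{order}
A squarefree module $M$ with property $(T_q)$ has an interval basis whose
intervals are the $[C,g_\omega(C)]$, $C\subseteq[n]$, with multiplicities
\[
w_\omega(C)=\dim_K\big(M/(x_i:i\in R_\omega(C))M\big)_C .
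\]
\end{Lemma}

\begin{proof}
This is clear if $q=0$ or $n=0$. Otherwise let $v$ be the largest element for
$\omega$, and take $V=\{v\}$. By induction on $n$, the lemma holds for
$M(\emptyset)$ with the parameter $q$, and for $M(V)/x_vM(\emptyset)$ with the
parameter $q-1$. In the first basis, add $v$ to every top. In the second, lift
the elements to $M$ and add $v$ to every bottom and every top. Together these
triples form an interval basis of $M$ with the stated intervals and
multiplicities.
\end{proof}

The second lemma rests on the determinant criterion of Ichim, Katth\"an and
Moyano-Fern\'andez \cite{IKM}. We include the argument.

\begin{Lemma}\label{exchange}
Let an interval basis of $M$ be given. For each $C\subseteq[n]$ let
$\mathcal J_C$ be a finite family of intervals whose bottoms contain $C$. Assume
that $\mathcal J_C$ covers each set exactly as often as the intervals of the
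given basis with bottom $C$ do. Then for some finite field extension $L$ of $K$,
the module $M\otimes_KL$ over $S\otimes_KL$ has an interval basis whose family of
intervals is the disjoint union of the $\mathcal J_C$.
\end{Lemma}

\begin{proof}
Attach to each new interval $[A,B]$ an element of $M_A$ with indeterminate
coordinates. For each $D$, the basis condition in $M_D$ is the nonvanishing of a
determinant $\Delta_D$, which is a polynomial in these coordinates.

Fix $D$. For each $C$, match the members of $\mathcal J_C$ containing $D$ with
the old triples $(u,C,E)$ such that $D\in[C,E]$. Give to $[A,B]\in\mathcal J_C$
the element $x^{A\setminus C}u$ from its partner. This reproduces the old basis
of $M_D$, so $\Delta_D\neq0$. Hence $\prod_D\Delta_D$ is a nonzero polynomial,
and it takes a nonzero value over some finite extension of $K$.
\end{proof}

\section{Stanley depth of syzygies}

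In this section $q=p+1\le n$. We first prove the lower bound for squarefree
syzygy modules. Then we construct syzygy modules of small Stanley depth. Finally
we show that the squarefree examples are extremal up to taking direct sums.

\begin{Theorem}\label{lower}
Let $Z_p$ be a $p$th syzygy module which is squarefree. Then
$\sdepth Z_p\geq\sigma_1(n_1)+\cdots+\sigma_1(n_q)$ whenever $n=n_1+\cdots+n_q$
with $n_i\geq0$. In particular
\[
\sdepth Z_p\ \geq\ \fl{\sqrt{4q(n+q)+1}}-2q\ \geq\ \sigma_{p+1}(n)-p .
\]
\end{Theorem}

\begin{proof}
The first assertion follows from Lemma \ref{torsion} and Proposition
\ref{additive}. Let $t=\lfloor\sqrt{4q(n+q)+1}\rfloor\geq2q$, and write
$t=t_1+\cdots+t_q$ with integers $t_i\geq2$ differing by at most one. For some $j$
all $t_i$ lie in $\{2j-1,2j,2j+1\}$, and then
$\lfloor t_i^2/4\rfloor=j(t_i-j)$. Hence
\[
\sum_i\fl{t_i^2/4}=j(t-qj)\le\frac{t^2}{4q}<n+q+1 .
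\]
So we can choose $n_i\geq\lfloor t_i^2/4\rfloor-1$ with sum $n$. Then
$\sigma_1(n_i)\geq t_i-2$, which gives $\sdepth Z_p\geq t-2q$. The last
inequality of the theorem holds because $n+q\geq n+1$.
\end{proof}

\begin{Theorem}\label{upper}
Let $0\le p<n$, and let $K$ be any field.
\begin{enumerate}
\item[(a)] There is a $p$th syzygy module with $\sdepth Z_p=p+1$.
\item[(b)] There is a $p$th syzygy module, with $M$ and all $F_i$ squarefree, such
that $\sdepth Z_p^{\oplus N}\le\sigma_{p+1}(n)$ for all $N\geq1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. Fix integers $g\geq1$ and $d\geq q$. For $\ba\in\NN^n$ put
$\nu(\ba)=\sum_i\min(a_i,g)$. We construct an $\NN^n$-graded $Z_p$ such that, for
some $\lambda\geq1$,
\begin{equation}\label{dims}
\dim_K(Z_p)_\ba=\begin{cases}0,&\nu(\ba)<d,\\ \lambda,&\nu(\ba)=d,\\
q\lambda,&\nu(\ba)=d+1.\end{cases}
\end{equation}
For $p=0$ take the ideal spanned by the $x^\ba$ with $\nu(\ba)\geq d$.

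Let $p\geq1$ and $e=d-p$. Choose an extension $L$ of $K$, of finite degree
$\lambda$, with at least $ng$ elements, and let $R=L[y_1,\ldots,y_e]$. A
Vandermonde matrix gives linear forms $\ell_\alpha\in R$, for
$\alpha\in[n]\times[g]$, any $e$ or fewer of which are linearly independent. For
$J\subseteq[n]\times[g]$ put $m_J=\lcm(x_i^j:(i,j)\in J)$, and let
$\varepsilon_J$ be a free generator of degree $\deg m_J$. For $0\le t\le p$ set
\[
F_t=\bigoplus_{|J|=t}S\varepsilon_J\otimes_KR_{p-t},\qquad
\partial(\varepsilon_J\otimes h)=\sum_{\alpha\in J}\pm
\frac{m_J}{m_{J\setminus\{\alpha\}}}\,
\varepsilon_{J\setminus\{\alpha\}}\otimes\ell_\alpha h ,
\]
with the Koszul signs, and with $R$ placed in multidegree $0$.

In multidegree $\ba$ this complex is the degree $p$ strand of the Koszul complex
over $R$ on the $\nu=\nu(\ba)$ forms $\ell_{(i,j)}$ with $j\le a_i$. If
$\nu\le e$, these forms are a regular sequence, and there is no homology for
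$t>0$. If $\nu\geq e$, they span $R_1$, so the Koszul homology is an exterior
algebra over $L$ on $\nu-e$ generators of homological and internal degree one.
The strand then has homology only at $t=p$, of dimension $\binom{\nu-e}p$ over
$L$. Thus $F_p\to\cdots\to F_1$ begins a free resolution of
$M=\partial F_1\subseteq F_0$, and $Z_p$ satisfies (\ref{dims}).

\noindent 2. Let $h_j$ be the dimension of $Z_p$ in total degree $j$, and suppose
that $h_d>0$. Since $h_j=0$ for $j<d$, a Stanley decomposition of
$Z_p^{\oplus N}$ has $Nh_d$ summands $uK[X]$ with $u$ of total degree $d$. Each
has dimension $|X|$ in degree $d+1$. This gives the familiar bound
$\sdepth Z_p^{\oplus N}\le h_{d+1}/h_d$.

For $g=d+1$ we get
\begin{equation}\label{up1}
\frac{h_{d+1}}{h_d}=q\binom{n+d}{d+1}\Big/\binom{n+d-1}d=q+\frac{q(n-1)}{d+1}.
\end{equation}
With $d=qn$ this is less than $q+1$. Since $\sdepth Z_p\geq p+1$ by
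\cite[Theorem 2.2]{FH}, part (a) follows.

For $g=1$ the modules constructed are squarefree, and the resolution can be
continued by squarefree free modules. If $d\le n$, then
$h_d=\lambda\binom nd$ and $h_{d+1}=\lambda d\binom nd+\lambda q\binom n{d+1}$.
Hence
\begin{equation}\label{up2}
\frac{h_{d+1}}{h_d}=d+\frac{q(n-d)}{d+1}.
\end{equation}
Part (b) follows by taking for $d$ a value giving equality in Lemma \ref{arith}.
\end{proof}

\begin{Theorem}\label{stable}
Let $Z_p$ be a $p$th syzygy module which is squarefree. Then
$\sdepth Z_p^{\oplus N}\geq\sigma_{p+1}(n)$ for some $N\geq1$.
\end{Theorem}

\begin{proof}
Put $k=\sigma_q(n)$ and $m=n-k$. By Lemma \ref{arith} we have $m\geq0$ and
\[
P(a):=q(n-a)-(a+1)(k-a)\geq0\qquad\text{for all integers }a\geq0 .
\]

\noindent 1. Take the direct sum of the interval bases of Lemma \ref{order} over
all linear orders $\omega$. This is an interval basis of $Z_p^{\oplus n!}$.
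Consider its intervals with a given bottom $C$, and put $c=|C|$. If $c<q$, their
top is $[n]$. If $c\geq k$, their tops also have size at least $k$. We keep these
intervals, and assume from now on that $q\le c<k$. Put $s=k-c$.

Let $D\supseteq C$ with $|D|=c+j$. Then $D\subseteq g_\omega(C)$ if and only if
all elements of $D\setminus C$ exceed the $q$th largest element of $C$. Inserting
these elements one at a time, we see that among the orders with a given
restriction to $C$ this holds for the proportion
\[
\kappa_j=\frac{q(q+1)\cdots(q+j-1)}{(c+1)(c+2)\cdots(c+j)} .
\]
Now $w_\omega(C)$ depends only on the restriction of $\omega$ to $C$. So the
intervals with bottom $C$ cover $D$ exactly $w\kappa_j$ times, where
$w=\sum_\omega w_\omega(C)$.

\noindent 2. For $0\le j\le s$, a set of size $c+j$ lies in
$\pi_j=\binom{s+m-j}m$ sets of size $k$. Define rational numbers $b_0,\ldots,b_s$
by
\[
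\psi(j):=\frac{\kappa_j}{\pi_j}=\sum_{i=0}^sb_i\binom ji\qquad(0\le j\le s).
\]
We claim that all $b_i\geq0$. For $0\le j<s$ the ratio $\psi(j+1)/\psi(j)$ is
$(q+j)(s+m-j)/((c+1+j)(s-j))$. With $\beta=m+c+1-q$ this can be written
\[
(c+1+j)(s-j)\big(\psi(j+1)-\psi(j)\big)=\big(P(c)+\beta j\big)\psi(j).
\]
We expand both sides in the functions $\binom ji$, $0\le i<s$, using
$\psi(j+1)-\psi(j)=\sum_ib_{i+1}\binom ji$ and
$j\binom ji=i\binom ji+(i+1)\binom j{i+1}$. With $b_{-1}=0$, comparison of
coefficients gives
\begin{multline*}
(c+1+i)(s-i)b_{i+1}+i(s-c-2i)b_i-i(i-1)b_{i-1}\\
=P(c)b_i+\beta i(b_i+b_{i-1}).
\end{multline*}
Since $P(c+i)=P(c)+i(c+1-q-s+i)$, this is the same as
\begin{multline*}
(c+1+i)(s-i)b_{i+1}\\
=\big(P(c+i)+i(m+c+i)\big)b_i+i(m+c+i-q)b_{i-1}.
\end{multline*}
The coefficient on the left is positive and those on the right are nonnegative.
As $b_0>0$, the claim follows by induction.

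\noindent 3. Give the weight $wb_{|A|-c}$ to each interval $[A,B]$ with
$C\subseteq A$ and $|B|=k$. Give the weight $w\kappa_{|D|-c}$ to each $[D,D]$ with
$C\subseteq D$ and $|D|>k$. A set $D\supseteq C$ of size $c+j\le k$ is covered
with total weight $w\pi_j\sum_i\binom jib_i=w\kappa_j$. So every set is covered as
in step 1.

Let $N_0$ be a common denominator of the weights for all $C$, and multiply all
multiplicities and weights by $N_0$. By Lemma \ref{exchange} there is a finite
extension $L$ such that $Z_p^{\oplus n!N_0}\otimes_KL$ has an interval basis with
all tops of size at least $k$. Multiplying its elements by a $K$-basis of $L$, we
obtain such a basis of $Z_p^{\oplus N}$ for $N=n!\,N_0\,[L:K]$.
\end{proof}

\begin{Remark}
By Theorem \ref{upper}(b), the bound in Theorem \ref{stable} is optimal for all
$n$ and $p$. For $p=0$ one can take $N=1$, by Theorem \ref{lower}. We do not know
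whether this is always possible for $p\geq1$. It would give
$s(n,p)=\sigma_{p+1}(n)$.
\end{Remark}

\section{Stanley depth of squarefree ideals and of Veronese ideals}

We now record the optimal bound for squarefree monomial ideals, and then compute
the Stanley depth of all $I_{n,d}$ and $\mm^d$.

For a family $P$ of sets we write $\sdepth P\geq k$ if $P$ is a disjoint union of
intervals with tops of size at least $k$. The supports of the monomials of a
squarefree monomial ideal $I$ form an order filter $P_I$. As noted in Section 1,
$\sdepth P_I\geq k$ implies $\sdepth I\geq k$.

\begin{Theorem}\label{ideals}
Let $1\le d\le n$. The least Stanley depth of an ideal of $S$ generated by
squarefree monomials of degree at least $d$ is
\[
\min_{d\le a\le n}\left(a+\fl{\frac{n-a}{a+1}}\right).
\]
In particular, the least Stanley depth of a squarefree monomial ideal in $n$
variables is $\lfloor\sqrt{4n+5}\rfloor-2$.
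\end{Theorem}

\begin{proof}
The lower bound follows from Corollary \ref{partition} and Theorem
\ref{choice}(i). It is attained by some $I_{n,a}$, by (\ref{up2}) with $p=0$. The
last statement follows from Lemma \ref{arith}.
\end{proof}

\begin{Remark}
(a) Shen \cite[Conjecture 2.6]{Sh} proposed the term with $a=d$ as a lower bound
for these ideals. By the theorem this is correct exactly when the minimum is
attained at $a=d$, for example when $n+1\le(d+1)(d+2)$.

(b) The bound for ideals can also be inserted in the proof of
\cite[Theorem 2.6]{FH}, which takes the degrees of the generators into account.
If $M$ is squarefree and generated in degrees greater than $d$, and $p\geq1$, one
finds that the module $Z_p$ of a squarefree resolution is free or has Stanley
depth at least $d+p+\sigma_1(n-d-p)$.
\end{Remark}

For small $d$, Theorem \ref{ideals} is far from the true value for $I_{n,d}$, and
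a different construction is needed.

\begin{Theorem}\label{veronese}
One has
\[
\sdepth I_{n,d}=d+\fl{\frac{n-d}{d+1}}\quad(1\le d\le n),\qquad
\sdepth\mm^d=\left\lceil\frac n{d+1}\right\rceil\quad(d\geq1).
\]
\end{Theorem}

Our partition for $I_{n,d}$ begins with the intervals of \cite{KSSY}. We show
that the sets which they leave uncovered fall into copies of the following
families. For $m>s\geq1$, let $H(m,s)$ be the order filter of those subsets of
the cycle $\ZZ/m$ which meet every arc of $s$ consecutive points. For $l=2$ the
next construction is close to that of \cite{Biro}.

\begin{Lemma}\label{cycle}
Let $s\geq1$ and $l\geq2$. Then
\[
\sdepth H(ls+1,s)\geq s+1,\qquad \sdepth H(l(s+1)-1,s)\geq s+2 .
\]
\end{Lemma}

\begin{proof}
1. Let $m$ be $ls+1$ or $l(s+1)-1$. Then $ls<m<l(s+1)$, and $l$ is a unit modulo
$m$. Multiplication by $l$ carries $H(m,s)$ to the family $H$ of sets meeting
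every progression $\{y,y+l,\ldots,y+(s-1)l\}$ in $\ZZ/m$. We partition $H$.

For $b\in B\subseteq\ZZ/m$, the {\em gap} of $b$ is the least positive integer
$\gamma$ with $b-\gamma\in B$. Call $b$ {\em redundant} if $l$ divides its gap.
The gaps of a nonempty set $B$ add up to $m$, so the set $A$ of its nonredundant
elements is nonempty. Deleting a redundant element does not change the other gaps
modulo $l$. Hence $A$ has no redundant elements.

The sets $B$ giving a fixed $A$ form an interval $[A,\hat A]$. Here $\hat A$ is
obtained by adding, for each $a\in A$, the points $a+l,a+2l,\ldots$ which come
before the next element of $A$. Summing over the gaps $\gamma$ of $A$, none of
which is divisible by $l$, we get
\begin{equation}\label{top}
|\hat A|=\sum\lceil\gamma/l\rceil\geq(m+|A|)/l .
\end{equation}

\noindent 2. We show that deleting a redundant element from $B\in H$ leaves a
member of $H$. After a rotation the element is $jl$ and its gap is $jl$, where
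$1\le j\le s$. So $0\in B$, and $B$ has no element strictly between $0$ and $jl$.
Suppose that a progression $\Pi$ meets $B$ only in $jl$. Since $0\notin\Pi$, we
have $\Pi=\{il,\ldots,(i+s-1)l\}$ with $1\le i\le j$.

Consider the progression $\{(j+1)l,\ldots,(j+s)l\}$. Its terms $tl$ with $t\le s$
lie in $\Pi\setminus\{jl\}$. Its terms with $t>s$ satisfy $0<tl-m<jl$. So it
misses $B$, a contradiction.

\noindent 3. It follows that $H$ is the disjoint union of the intervals
$[A,\hat A]$ with $A\in H$. Such an $A$ has at least two elements. By (\ref{top})
we have $|\hat A|>s$, and $|\hat A|>s+1$ if $m=l(s+1)-1$.
\end{proof}

\begin{Lemma}\label{windows}
Let $s\geq1$ and $l\geq2$. Then $\sdepth H(l(s+1)-1,s)\geq s+l-1$.
\end{Lemma}

\begin{proof}
1. By \cite{Biro}, the family of nonempty subsets of a finite set $W$ has
$\sdepth\geq|W|/2$. The same holds for the family of subsets of $W$ meeting two
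given subsets $U$ and $U'$; compare \cite{PQ}. Indeed, put $X=U\setminus U'$, and
assume by symmetry that $|X|\le|U'\setminus U|$. The sets meeting both $X$ and
$U'$ form a product family with
\[
\sdepth\geq|X|/2+|U'|/2+|W\setminus(U\cup U')|\geq|W|/2 .
\]
The remaining sets, if any, are those missing $X$ and meeting $U\cap U'$. They
form a family with $\sdepth\geq|U\cap U'|/2+|W\setminus U|$. This is at least
$|W|/2$, since $|W\setminus U|\geq|X|$.

\noindent 2. By Lemma \ref{cycle} we may assume that $l\geq4$. Cut the cycle into
consecutive arcs $W_1,Y_1,W_2,Y_2$ of sizes $s+1$, $s$, $s+1$ and $(l-3)(s+1)$.
We sort the members of $H=H(l(s+1)-1,s)$ by their intersection $E$ with
$Y_1\cup Y_2$. Fix an $E$ which occurs. As $Y_1\cup Y_2$ contains $l-2$ disjoint
arcs of $s$ points, $|E|\geq l-2$.

An arc of $s$ points which misses $E$ meets exactly one $W_i$, and it does so in
an initial or a final segment. Let $U_i$ and $U_i'$ be the shortest initial and
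final segments of $W_i$ arising in this way. For $B_i\subseteq W_i$, the set
$E\cup B_1\cup B_2$ lies in $H$ if and only if each $B_i$ meets both $U_i$ and
$U_i'$. By step 1 these sets form a product family with
$\sdepth\geq|E|+(s+1)\geq s+l-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{veronese}]
1. The upper bounds are the case $p=0$ of (\ref{up1}) and (\ref{up2}). It remains
to prove, for $d,s\geq0$, that
\begin{align}
\sdepth I_{n,d}&\geq d+s&&\text{if }n\geq(d+1)(s+1)-1,\label{v1}\\
\sdepth\mm^d&\geq s+1&&\text{if }n\geq(d+1)s+1.\label{v2}
\end{align}
Both are clear for $d=0$, when the ideals equal $S$. Let $\mm'$ be the maximal
graded ideal of $K[x_1,\ldots,x_{n-1}]$. We have decompositions of vector spaces
\[
I_{n,d}=I_{n-1,d}\oplus x_nI_{n-1,d-1}[x_n],\qquad
\mm^d=(\mm')^d\oplus x_n\mm^{d-1}.
\]
As in \cite{KSSY}, induction on $n+d$ therefore reduces both claims to the least
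permitted value of $n$. If $s=0$, the ideals are then principal. So let
$d,s\geq1$. We identify $[n]$ with $\ZZ/n$, and give each subset the induced
cyclic order.

\noindent 2. Let $n=(d+1)(s+1)-1$ and $B\subseteq[n]$. Start with $V=[n]$. A
{\em move} deletes from $V$ an arc of $s+1$ consecutive elements of $V$, of which
the first lies in $B$ and the others do not. After $j$ moves
$|V|=(d+1-j)(s+1)-1$, so at most $d$ moves are possible. Two different moves
available at the same time delete disjoint arcs. They can thus be made one after
the other, in either order, with the same result. By induction on $|V|$, the
final set $V$, which admits no move, depends only on $B$. Put $A=B\setminus V$, so
that $j=|A|$ is the number of moves made.

The same sequence of moves can be made for $A\cup X$, for any $X\subseteq V$.
Hence the sets giving the pair $(A,V)$ are precisely the sets $A\cup X$, with
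$X\subseteq V$, for which $V$ admits no further move.

If $j=d$, then $|V|=s$ and all $X$ qualify. We obtain the interval $[A,A\cup V]$,
whose bottom has size $d$ and whose top has size $d+s$.

If $j<d$, put $l=d+1-j\geq2$. Then $X$ qualifies if and only if it is empty or
meets every arc of $s$ elements of $V$. For $X=\emptyset$ we get a set of size less
than $d$. The other $X$ have at least $|V|/s\geq l$ elements, so that
$|A\cup X|>d$. They form a copy of $H(l(s+1)-1,s)$. By Lemma \ref{windows}, the
corresponding sets $A\cup X$ form a family with $\sdepth\geq j+s+l-1=d+s$.

We have partitioned the sets of size at least $d$, and (\ref{v1}) follows.

\noindent 3. Let $n=(d+1)s+1$, and let $u$ be a monomial. Start with $V=[n]$ and
with the exponent vector $\bb\in\NN^V$ of $u$. A move is now allowed only when
$|V|>s+1$. It chooses $i\in V$ such that $b_i>0$ and the next $s$ entries of $\bb$
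are zero, lowers $b_i$ by one, and deletes those $s$ positions from $V$. After $j$
moves $|V|=(d+1-j)s+1$, so again $j\le d$.

Two different moves available at the same time involve disjoint arcs of $s+1$
positions. Then $|V|\geq2s+2$, so each is still allowed after the other, and they
commute. As before, the final pair $(V,\bb)$ depends only on $u$. Write
$u=x^\ba x^\bb$, where $\ba$ records the $j$ lowerings.

The same sequence of moves can be made for $x^\ba x^{\bb'}$, for any
$\bb'\in\NN^V$. Indeed, the entries outside $V$ are unchanged, and the $i$th entry
is lowered only $a_i$ times. So the monomials giving $(\ba,V)$ are the
$x^\ba x^{\bb'}$ for which $(V,\bb')$ admits no move.

If $j=d$, they span $x^\ba K[x_i:i\in V]\subseteq\mm^d$, and $|V|=s+1$. If $j<d$,
put $l=d+1-j$. The monomials are then $x^\ba\notin\mm^d$ and those of $x^\ba J$,
where $J\subseteq K[x_i:i\in V]$ is the squarefree monomial ideal with
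$P_J=H(ls+1,s)$. The monomials of $J$ have degree greater than $l$, so
$x^\ba J\subseteq\mm^d$. By Lemma \ref{cycle}, $\sdepth J\geq s+1$. Since $\mm^d$
is the direct sum of these spaces $x^\ba K[x_i:i\in V]$ and $x^\ba J$, we obtain
(\ref{v2}).
\end{proof}

\end{document}
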